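\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant half-spaces of typical perturbations]
      {Invariant half-spaces of typical rank-one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $T$ be an operator on an infinite-dimensional Banach space $X$,
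  real or complex. We prove that for all $(e,f)$ in a dense $G_\delta$
  subset of $X\times X^*$ and for all scalars $\alpha\ne0$, the operator
  $T+\alpha f\otimes e$ has an invariant subspace of infinite dimension
  and codimension. This subspace can be taken hyperinvariant, except for
  an explicit class of algebraic operators where that is impossible. In
  particular, the almost invariant half-space problem has a positive
  answer over the reals. We also show that $e$ cannot be prescribed,
  even if it is a cyclic vector and $X$ is a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In what follows, $X$ stands for an infinite-dimensional Banach space over
$\K=\R$ or $\K=\C$, and $\mathcal L(X)$ for the algebra of bounded
operators on it. Subspaces of Banach spaces are closed, and square
brackets denote closed linear spans. For $e\in X$ and $f\in X^*$ we write
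$f\otimes e$ for the operator $x\mapsto f(x)e$.

\begin{definition}
  A \term{half-space} is a subspace whose dimension and codimension are
  both infinite. A subspace $Y$ is \term{almost invariant} under
  $T\in\mathcal L(X)$, with \term{error} $E$, if $\dim E<\infty$ and
  $TY\subseteq Y+E$. It is \term{hyperinvariant} for $T$ if it is
  invariant under every operator commuting with~$T$.
\end{definition}

\begin{definition}
  An operator $T$ is \term{algebraic} if $p(T)=0$ for some non-zero
  polynomial $p$. A vector $e$ is \term{algebraic} for $T$ if $p(T)e=0$
  for some such~$p$.
\end{definition}

Note that a subspace invariant under $T+f\otimes e$ is almost invariant
under $T$ with error~$[e]$.

Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT} asked whether every
operator has an almost invariant half-space. Their main result,
\cite[Theorem~3.2]{APTT}, gives one for a complex operator which has no
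eigenvalues, has a vector whose orbit is a minimal sequence, and has a
punctured disk about zero inside the unbounded component of its resolvent
set. Popov and Tcaciuc \cite{PT} answered the question for complex
reflexive spaces, and Tcaciuc \cite{T19} for all complex spaces. The
strongest general result so far is due to M\"uller \cite{Muller} and
Tcaciuc \cite{T20}: if $X$ is complex, then for all $T\in\mathcal L(X)$
and $\varepsilon>0$ there is an $F$ of rank at most one with
$\norm{F}<\varepsilon$ such that $T+F$ has an invariant half-space. For
real spaces, Tcaciuc and Wallis \cite{TW} obtained results under spectral
hypotheses; to our knowledge the general real case has remained open.

Much more is known about special operators. If $T$ is a quasinilpotent
operator on a separable complex space, neither $T$ nor $T^*$ has
eigenvalues, and $F$ has rank one, then $T+\alpha F$ has an invariant
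half-space for all $\alpha\ne0$ with at most two exceptions \cite{Tq}.
Further applications of Picard's theorem to the spectra of $T+\alpha F$
can be found in \cite{BDKMP,BK}.

Our main result, Theorem~\ref{main}, has no hypotheses on the operator,
the space or the field: \emph{for all $(e,f)$ in a dense $G_\delta$ subset
of $X\times X^*$ and all $\alpha\ne0$, the operator $T+\alpha f\otimes e$
has an invariant half-space.} Taking $\alpha$ small, we recover the
theorem of M\"uller and Tcaciuc and extend it to real spaces. In the
complex case the new points are that a typical perturbation works, that
all its non-zero multiples work at once, and that the half-space is
hyperinvariant unless $T$ is a scalar plus an operator of finite rank.
The value $\alpha=0$ must be excluded, since Donoghue operators have no
invariant half-spaces (see \cite[Section~1]{APTT}). Moreover, a recent
preprint \cite{OpenAI} announces a non-scalar Hilbert space operator with
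no non-trivial hyperinvariant subspaces at all.

It is natural to ask whether ``typical'' can be replaced by ``every'' as
far as $e$ is concerned. Tcaciuc and Wallis \cite{TW} proved that for a
complex operator with countable spectrum and no eigenvalues, every
non-zero vector spans the error of an almost invariant half-space. They
also observed that this fails for the algebraic vectors of a Donoghue
operator. In Section~\ref{few} we show that every non-algebraic vector
works when the spectrum is totally disconnected, but that even cyclic
vectors may fail when the spectrum is an interval. The same example shows
that the set of good pairs in Theorem~\ref{main} may have empty interior.

\section{Basic tools}\label{tools}

Fix $T\in\mathcal L(X)$. If $X$ is real, let $X_\C$ be its
complexification, with a norm that extends the norm of $X$ and makes
conjugation an isometry. If $X$ is complex, put $X_\C=X$. Operators and
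functionals on $X$ are extended to $X_\C$ without change of notation, and
spectral notions refer to these extensions. For $\lambda$ in the resolvent
set $\rho(T)$ put
\[
  R(\lambda)=(\lambda I-T)^{-1}\quad\text{and}\quad
  \varphi_{e,f}(\lambda)=f\bigl(R(\lambda)e\bigr).
\]
Let $\Sigma=\Sigma(T)$ consist of those points of the spectrum $\sigma(T)$
which are not poles of $R$ (the Drazin spectrum). This set is compact, it
is symmetric about $\R$ if $\K=\R$, and $R$ is meromorphic on
$\C\setminus\Sigma$. If $\Sigma$ is empty, then $p(\lambda)R(\lambda)$ is
entire for some non-zero polynomial $p$, and Cauchy's formula gives
$p(T)=0$. Hence $\partial\Sigma\ne\varnothing$ whenever $T$ is not
algebraic.

As in \cite{APTT}, our half-spaces come from the vectors $R(\lambda)e$.
The first assertion below is well known (see, e.g.,
\cite[Lemma~2.1]{Tq}), and the second adapts an argument of \cite{PT}.

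\begin{lemma}\label{eigen}
  Let $S=T+\alpha f\otimes e$ with $\alpha\in\K$. A point
  $\lambda\in\rho(T)$ belongs to $\sigma(S)$ if and only if
  $\alpha\varphi_{e,f}(\lambda)=1$, and then it is an eigenvalue of both
  $S$ and $S^*$. If there are infinitely many such points, then $S$ has a
  hyperinvariant half-space.
\end{lemma}

\begin{proof}
  We have
  $\lambda I-S=\bigl(I-\alpha (fR(\lambda))\otimes e\bigr)(\lambda I-T)$,
  which is invertible if $\alpha\varphi_{e,f}(\lambda)\ne1$. If
  $\alpha\varphi_{e,f}(\lambda)=1$, then $R(\lambda)e$ and $fR(\lambda)$
  are eigenvectors of $S$ and $S^*$ for~$\lambda$.

  Given infinitely many such points, choose a sequence of them whose
  minimal polynomials $q_n$ over $\K$ are distinct, hence pairwise
  coprime. The spaces $\ker q_n(S)\subseteq X$ are non-zero and linearly
  independent, and so are the spaces $\ker q_n(S^*)\subseteq X^*$. Let $Y$
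  be the closed span of the spaces $\ker q_{2n}(S)$. It is hyperinvariant
  and infinite-dimensional. Since $q_{2k+1}(S)$ maps $\ker q_{2n}(S)$ onto
  itself, $Y$ is annihilated by every $\ker q_{2k+1}(S^*)$. Thus $Y$ has
  infinite codimension.
\end{proof}

\begin{lemma}\label{singular}
  For a dense set of pairs $(e,f)\in X\times X^*$, the function
  $\varphi_{e,f}$ has a pole at every pole of $R$ and does not extend
  meromorphically to any isolated point of~$\Sigma$.
\end{lemma}

\begin{proof}
  If $A$ is a non-zero operator on $X_\C$, then $f(Ae)\ne0$ on a dense
  open subset of $X\times X^*$. By Baire's theorem, for a dense set of
  pairs this holds for all the non-zero Laurent coefficients $A$ of $R$ at
  all the isolated points of $\sigma(T)$. Then $\varphi_{e,f}$ has a pole
  at each pole of $R$ and an essential singularity at each of the other
  isolated points of $\sigma(T)$. Finally, an isolated point of $\Sigma$ is
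  either one of the latter points or a limit of poles.
\end{proof}

For $\mu\in\partial\Sigma$ and $t\in\C$, define
\[
  r_{\mu,t}(\lambda)=
  \begin{cases}
    \dfrac{t}{\lambda-\mu} & \text{if }\K=\C,\\[3mm]
    \dfrac{t}{\lambda-\mu}+\dfrac{\bar t}{\lambda-\bar\mu}
      & \text{if }\K=\R.
  \end{cases}
\]
The next lemma allows us to add such a fraction to $\varphi_{e,f}$, at a
cost that does not depend on~$\mu$.

\begin{lemma}\label{add-pole}
  Let $e\in X$, $f\in X^*$, $\mu\in\partial\Sigma$ and $t\in\C$. There are
  $e_n\in X$ and $f_n\in X^*$ such that $\norm{e_n-e}$ and $\norm{f_n-f}$
  are at most $12\sqrt{\abs t}$, and
  $\varphi_{e_n,f_n}\to\varphi_{e,f}+r_{\mu,t}$ locally uniformly
  on~$\rho(T)$.
\end{lemma}

\begin{proof}
  We may assume that $t\ne0$. Since $\rho(T)$ is dense in
  $\C\setminus\Sigma$, we have $\mu\in\partial\sigma(T)$. A boundary point
  of the spectrum at which $T-\mu I$ is semi-Fredholm is a pole of the
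  resolvent; see \cite[Section~IV.5]{Kato}. As $\mu$ is not a pole,
  $T-\mu I$ is not bounded below on any subspace of finite codimension
  in~$X_\C$.

  Let $(z_j)$ be dense in $\rho(T)$, and let $E_n\subseteq X$ be the span of
  $R(z_1)e,\dots,R(z_n)e$, or of their real and imaginary parts if
  $\K=\R$. Choose finitely many norm-one functionals $h_i$ with
  $\max_i\abs{h_i(v)}\ge\norm v/2$ on $E_n$, and put
  $M_n=\ker f\cap\bigcap_i\ker h_i$. For $x\in M_n$ and $v\in E_n$ we have
  $\norm v\le2\norm{x+v}$, so that $\dist(x,E_n)\ge\norm x/3$.

  Pick a unit vector $y_n\in(M_n)_\C$ with $\norm{(T-\mu I)y_n}<1/n$. By
  the Hahn--Banach theorem there is a norm-one $g_n\in X^*$ which vanishes
  on $E_n$ and satisfies $\abs{g_n(y_n)}\ge1/6$. (If $\K=\R$, apply the
  theorem to the longer of the real and imaginary parts of $y_n$.) Put
  \[
    f_n=f+\sqrt{\abs t}\,g_n,\qquad
    u_n=\frac{t\,y_n}{\sqrt{\abs t}\,g_n(y_n)},
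  \]
  and let $e_n=e+u_n$ if $\K=\C$, and $e_n=e+u_n+\bar u_n$ if $\K=\R$. The
  norm estimates hold, and $f_n(u_n)=t$. Since
  \[
    R(\lambda)u_n-\frac{u_n}{\lambda-\mu}
    =\frac{R(\lambda)(T-\mu I)u_n}{\lambda-\mu}\to0
  \]
  locally uniformly on $\rho(T)$, and likewise for the conjugates, we get
  $f_n\bigl(R(\lambda)(e_n-e)\bigr)\to r_{\mu,t}(\lambda)$ locally
  uniformly. The functions $g_n(R(\lambda)e)$ are equicontinuous on compact
  sets and vanish at $z_j$ for $n\ge j$, so they tend to zero locally
  uniformly. Hence $f_n(R(\lambda)e)\to\varphi_{e,f}(\lambda)$ in the same
  sense, and the lemma follows.
\end{proof}

\section{Non-algebraic operators}\label{non-alg}

In this section we show that a typical function $\varphi_{e,f}$ takes every
complex value near every point of $\partial\Sigma$. This gives the main
result for non-algebraic operators (Theorem~\ref{spectral}).

We will use three classical theorems. By Rad\'o's theorem, a continuous
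function on a disk which is analytic off its zero set is analytic
\cite[Chapter~12]{Rudin}. By Picard's theorem, a meromorphic function on a
punctured disk which omits $0$, $1$ and $\infty$ extends meromorphically to
the center. By Montel's theorem, the meromorphic functions on a domain
which omit these three values form a normal family with respect to the
spherical metric. For the last two, see \cite{Schiff}. The rescaling in the
next proof is of the kind customary in the theory of normal families.

\begin{lemma}\label{cover}
  Let $\varphi$ be a meromorphic function on $\C\setminus\Sigma$ which does
  not extend meromorphically to any isolated point of $\Sigma$. Let $V$ be
  an open set meeting $\partial\Sigma$, and let $\delta,m>0$. Call $r$
  \emph{admissible} if it is a sum of at most three functions $r_{\mu,t}$
  with $\mu\in\partial\Sigma$ and $\abs t\le\delta$. Then there is an
  admissible $r$ such that, for every $c\in\C$ with $\abs c\le m$, the
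  function $\varphi+r-c$ has an isolated zero in $V\setminus\Sigma$.
\end{lemma}

\begin{proof}
  If $\K=\R$, we shrink $V$ so that either $V\cap\R=\varnothing$ or
  $V\cap\partial\Sigma\subseteq\R$.

  Suppose that the conclusion fails. Then to each admissible $r$ there
  corresponds a number $c(r)$ with $\abs{c(r)}\le m$ such that $\varphi-a_r$,
  where $a_r=c(r)-r$, has no isolated zeros in $V\setminus\Sigma$. Given three
  functions $a_1,a_2,a_3$ of the form $a_r$, put
  \begin{equation}\label{cross}
    \chi=\frac{\varphi-a_1}{\varphi-a_2}\cdot\frac{a_3-a_2}{a_3-a_1}.
  \end{equation}
  On any domain in $V\setminus\Sigma$ on which no two of the $a_j$ agree at
  any point, $\chi$ either omits $0$, $1$ and $\infty$ or is identically
  equal to one of them. We recover $\varphi(\lambda)$ from $\chi(\lambda)$ by
  the M\"obius transformation taking $0,\infty,1$ to
  $a_1(\lambda),a_2(\lambda),a_3(\lambda)$.

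  \emph{Step 1. No point of $V\cap\partial\Sigma$ is isolated in
  $\partial\Sigma$.} Let $\mu$ be such an isolated point. A small punctured
  disk about $\mu$ is connected and misses $\partial\Sigma$, and it cannot
  lie in $\Sigma$. Hence $\mu$ is isolated in $\Sigma$. Form \eqref{cross}
  from $r_{\mu,0}$, $r_{\mu,\delta/2}$ and $r_{\mu,\delta}$. The functions
  $a_j$ have different residues at $\mu$, so their values are distinct on a
  small punctured disk. By Picard's theorem, $\chi$ is constant there or
  extends meromorphically to $\mu$. In either case $\varphi$ extends
  meromorphically to $\mu$, contrary to the hypothesis.

  \emph{Step 2. There are $\mu\in V\cap\partial\Sigma$ and
  $\lambda_n\in V\setminus\Sigma$ such that $\lambda_n\to\mu$ and
  $(\varphi(\lambda_n))$ is bounded.} Otherwise $\varphi$ tends to $\infty$
  at each point of $V\cap\partial\Sigma$. Take a disk $D\subseteq V$,
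  centered at such a point, with $\abs\varphi>1$ on $D\setminus\Sigma$. The
  function equal to $1/\varphi$ on $D\setminus\Sigma$ and to $0$ on
  $D\cap\Sigma$ is continuous, hence analytic by Rad\'o's theorem. By Step~1
  its zeros accumulate at the center, so it vanishes identically. This is
  impossible, because $D\setminus\Sigma$ is open and non-empty.

  We fix these $\mu$ and $\lambda_n$ for the rest of the proof.

  \emph{Step 3. For every $C\in\R$ there is a function $k_C=r_{\nu,t}$, with
  $\nu\in\partial\Sigma$ and $\abs t\le\delta$, which is analytic at $\mu$
  and satisfies $k_C(\mu)=C$.} By Step~1 we can take
  $\nu\in\partial\Sigma\setminus\{\mu\}$ as close to $\mu$ as we wish. If
  $\K=\C$, put $t=C(\mu-\nu)$. If $\K=\R$ and $\mu\in\R$, then $\nu\in\R$ and
  we put $t=C(\mu-\nu)/2$. If $\K=\R$ and $\mu\notin\R$, we may assume that
  $\abs{\mu-\bar\nu}\ge2\abs{\mu-\nu}$. Then the real-linear map
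  $t\mapsto r_{\nu,t}(\mu)$ satisfies
  $\abs{r_{\nu,t}(\mu)}\ge\abs t/(2\abs{\mu-\nu})$, so it takes the value $C$
  at some $t$ with $\abs t\le2\abs C\abs{\mu-\nu}$.

  \emph{Step 4. Rescaling.} Let $\mu_n$ be a point of $\Sigma$ nearest to
  $\lambda_n$, and put
  \[
    d_n=\abs{\lambda_n-\mu_n},\qquad z_n(\zeta)=\mu_n+d_n\zeta.
  \]
  Then $\mu_n\in\partial\Sigma$, $\mu_n\to\mu$ and $d_n\to0$. We will pass to
  subsequences without changing notation. We may assume that
  $\lambda_n=z_n(\zeta_n)$, where $\zeta_n\to\zeta_0$ and $\abs{\zeta_0}=1$.

  We claim that there are a bounded domain $G\ni\zeta_0$, with
  $z_n(G)\subseteq V\setminus\Sigma$ for all $n$, and an uncountable set
  $\Xi\subseteq G$ such that:
  \begin{itemize}
  \item[$(*)$] for each $\xi\in\Xi$ there is a non-constant analytic function
    $\psi$ on $G$, with $\psi(\xi)=0$, such that for every $C>0$ we have
    $r_n\circ z_n\to C\psi$ uniformly on $G$ for some functions $r_n$ which
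    are admissible for large~$n$.
  \end{itemize}
  Put
  \[
    G_1=\{\zeta:\abs{\zeta-\zeta_0}<\tfrac12\},\qquad
    G_2=\{\zeta:\tfrac12<\abs\zeta<2\}.
  \]
  By the definition of $d_n$, we have $z_n(G_1)\subseteq V\setminus\Sigma$
  for large~$n$.

  Suppose first that $\K=\C$ or $\mu\notin\R$. Take $G=\Xi=G_1$ and
  \[
    \psi(\zeta)=1-\xi/\zeta,\qquad r_n=k_C+r_{\mu_n,\,-C\xi d_n}.
  \]
  If $\K=\R$, the additional fraction with pole $\bar\mu_n$ tends to zero
  uniformly on $z_n(G)$, since $\bar\mu\ne\mu$. Thus $(*)$ holds.

  Now let $\K=\R$ and $\mu\in\R$, so that all points of $\partial\Sigma$ near
  $\mu$ are real. Suppose that $z_n(G_2)$ misses $\partial\Sigma$ for
  infinitely many $n$. For these $n$ it misses $\Sigma$, as it is connected
  and contains $\lambda_n$. Then $(*)$ holds with $G=G_2$, $\Xi=G_2\cap\R$ and
  \[
    \psi(\zeta)=1-\xi/\zeta,\qquad r_n=k_C+r_{\mu_n,\,-C\xi d_n/2}.
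  \]

  In the remaining case there are points $\nu_n=z_n(b_n)\in\partial\Sigma$
  with $b_n\in G_2\cap\R$. We may assume that $b_n\to b\ne0$. Note that
  $\abs{b-\zeta_0}\ge1$, because $\abs{\nu_n-\lambda_n}\ge d_n$. Take
  $G=\Xi=G_1$ and
  \[
    \psi(\zeta)=\frac{(\zeta-\xi)(\zeta-\bar\xi)}{\zeta(\zeta-b)}
    =1+\frac\beta\zeta+\frac\gamma{\zeta-b}.
  \]
  The numbers $\beta$ and $\gamma$ are real, so $(*)$ holds with
  \[
    r_n=k_C+r_{\mu_n,\,C\beta d_n/2}+r_{\nu_n,\,C\gamma d_n/2}.
  \]

  \emph{Step 5. The contradiction.} Form \eqref{cross} from $k_0$, $k_{3m}$
  and $k_{6m}$. Since $\abs{c(r)}\le m$, the numbers $a_j(\mu)$ are distinct,
  and $a_j\circ z_n\to a_j(\mu)$ uniformly on $G$. By Montel's theorem we may
  assume that $\chi\circ z_n$ converges locally uniformly on $G$ in the
  spherical metric. Then so does $\varphi\circ z_n$; call its limit $\Phi$.
  By Step~2, $\Phi(\zeta_0)=\lim\varphi(\lambda_n)$ is finite. Hence $\Phi$
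  is meromorphic and has at most countably many poles.

  Choose $\xi\in\Xi$ with $\Phi(\xi)\ne\infty$, and let $\psi$ be as in
  $(*)$. Take a closed disk $\Delta\subseteq G$ centered at $\xi$ such that
  $\Phi$ is finite on $\Delta$ and $\psi$ has no zeros on $\partial\Delta$.
  Choose $C>0$ with $C\abs\psi>\abs\Phi+m+1$ on $\partial\Delta$, and let
  $r_n$ be as in $(*)$. For large $n$, the function
  $\bigl(\varphi+r_n-c(r_n)\bigr)\circ z_n$ is analytic near $\Delta$ and
  differs from $C\psi$ by less than $C\abs\psi$ on $\partial\Delta$. By
  Rouch\'e's theorem it has an isolated zero in $\Delta$. This contradicts
  the choice of $c(r_n)$.
\end{proof}

\begin{theorem}\label{spectral}
  Suppose that $T\in\mathcal L(X)$ is not algebraic. There is a dense
  $G_\delta$ set $\mathcal G\subseteq X\times X^*$ such that, whenever
  $(e,f)\in\mathcal G$ and $0\ne\alpha\in\K$, the operator
  $S=T+\alpha f\otimes e$ has the following properties:
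  \begin{enumerate}
  \item The isolated eigenvalues of $S$ lying in $\rho(T)$ accumulate exactly
    at the points of $\partial\Sigma(T)$.
  \item $S$ has a hyperinvariant half-space.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Give the space of analytic functions on $\rho(T)$ the topology of locally
  uniform convergence. For an open disk $V$ meeting $\partial\Sigma$ and
  $m\in\mathbb N$, let $\mathcal U$ be the set of those functions $\psi$ for
  which $\psi-c$ has an isolated zero in $V\cap\rho(T)$ whenever
  $\abs c\le m$. By Rouch\'e's theorem, an isolated zero persists under small
  changes of $\psi$ and $c$. Since the disk $\abs c\le m$ is compact,
  $\mathcal U$ is open. Therefore the set
  \[
    O(V,m)=\{(e,f)\in X\times X^*:\varphi_{e,f}\in\mathcal U\}
  \]
  is open. We will show that it is dense.

  Let $(e,f)$ be as in Lemma~\ref{singular}, and let $\delta>0$. Apply
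  Lemma~\ref{cover} to $\varphi_{e,f}$ to obtain an admissible $r$. At the
  poles of $R$ the function $\varphi_{e,f}+r$ is infinite, so the zeros given
  by that lemma lie in $\rho(T)$. Thus $\varphi_{e,f}+r\in\mathcal U$. Let
  $\mathcal C_s$ be the closure of
  \[
    \{\varphi_{e',f'}:\norm{e'-e}\le s,\ \norm{f'-f}\le s\}.
  \]
  By Lemma~\ref{add-pole},
  $\mathcal C_s+r_{\mu,t}\subseteq\mathcal C_{s+12\sqrt\delta}$ whenever
  $\mu\in\partial\Sigma$ and $\abs t\le\delta$. It follows that
  $\varphi_{e,f}+r\in\mathcal C_{36\sqrt\delta}$. As $\mathcal U$ is open,
  $O(V,m)$ contains a pair within $36\sqrt\delta$ of $(e,f)$ in each
  coordinate. This proves density.

  Let $\mathcal G$ be the intersection of the sets $O(V,m)$ over all $m$ and
  all disks $V$ with rational center and radius which meet $\partial\Sigma$.
  By Baire's theorem it is a dense $G_\delta$ set. Let $(e,f)\in\mathcal G$
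  and $\alpha\ne0$. By Lemma~\ref{eigen}, the isolated eigenvalues of $S$ in
  $\rho(T)$ are the isolated zeros of $\varphi_{e,f}-1/\alpha$ there. They
  accumulate at every point of $\partial\Sigma$ by the definition of
  $\mathcal G$. They accumulate nowhere else, since $\varphi_{e,f}$ is
  meromorphic off $\Sigma$. This proves (1). Since
  $\partial\Sigma\ne\varnothing$, Lemma~\ref{eigen} now gives (2).
\end{proof}

\section{Arbitrary operators}\label{general}

To complete the proof of the main result, it remains to treat algebraic
operators. This is elementary. Below, irreducible polynomials are understood
to be monic and irreducible over~$\K$. Recall that every infinite-dimensional
Banach space has a half-space, for example $[x_{2n}]$ for a basic
sequence~$(x_n)$.

\begin{proposition}\label{algebraic}
  Every algebraic operator $S\in\mathcal L(X)$ has an invariant half-space.
  It has a hyperinvariant half-space if and only if $q(S)$ has infinite rank
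  for every irreducible polynomial~$q$.
\end{proposition}

\begin{proof}
  Some irreducible factor $q$ of the minimal polynomial of $S$ satisfies
  $\dim\ker q(S)=\infty$. If $q(S)$ has infinite rank, then $\ker q(S)$ is a
  hyperinvariant half-space.

  Now suppose that $q$ is irreducible and $q(S)$ has finite rank, and put
  $N=\ker q(S)$. If $\deg q=1$, then every half-space of $N$ is invariant.
  Otherwise $\K=\R$ and $q(z)=(z-a)^2+b^2$ with $b\ne0$. Then $J=(S-aI)/b$
  satisfies $J^2=-I$ on $N$, and makes $N$ a complex Banach space under an
  equivalent norm. Every complex half-space of $N$ is invariant under~$S$.

  Still assuming that $q(S)$ has finite rank, let $Y$ be an
  infinite-dimensional hyperinvariant subspace. Choose $y\in Y$ and
  $g\in X^*$ with $g(y)=1$ and $g\,q(S)=0$, and let $x\in N$. If $\deg q=1$,
  then $g\otimes x$ commutes with $S$, so $x\in Y$. If $\deg q=2$, then
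  $g\otimes x-(gJ)\otimes Jx$ commutes with $S$, so $x-sJx\in Y$ for
  $s=g(Jy)$. Applying $I+sJ$, we again get $x\in Y$. Thus $N\subseteq Y$, and
  $Y$ is not a half-space.
\end{proof}

\begin{theorem}\label{main}
  Let $X$ be an infinite-dimensional real or complex Banach space and
  $T\in\mathcal L(X)$. There is a dense $G_\delta$ set
  $\mathcal G\subseteq X\times X^*$ such that $T+\alpha f\otimes e$ has an
  invariant half-space for every $(e,f)\in\mathcal G$ and every scalar
  $\alpha\ne0$.

  The half-space can be chosen hyperinvariant for $T+\alpha f\otimes e$,
  unless $q(T)$ has finite rank for some irreducible polynomial $q$. In that
  case no finite rank perturbation of $T$ has a hyperinvariant half-space.
\end{theorem}

\begin{proof}
  If $F$ has finite rank, then so does $p(T+F)-p(T)$ for every polynomial
  $p$. Also, an operator is algebraic as soon as some non-zero polynomial in
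  it has finite rank. Hence, if $T$ is algebraic, so is $T+F$, and the theorem
  follows from Proposition~\ref{algebraic} with $\mathcal G=X\times X^*$. If
  $T$ is not algebraic, then no $q(T)$ has finite rank, and we apply
  Theorem~\ref{spectral}.
\end{proof}

\begin{corollary}\label{errors}
  For every $T\in\mathcal L(X)$ and all $e$ in a dense $G_\delta$ subset of
  $X$, there are functionals $f$ of arbitrarily small norm such that
  $T+f\otimes e$ has an invariant half-space. In particular, every operator on
  an infinite-dimensional real Banach space has an almost invariant half-space
  with one-dimensional error.
\end{corollary}

\begin{proof}
  Write $\mathcal G=\bigcap_kO_k$ with $O_k$ open and dense. Choose
  inductively families $\mathcal V_k$ of disjoint non-empty open subsets of
  $X$, and closed balls $B_U\subseteq X^*$ for $U\in\mathcal V_k$, of positive
  radius less than $1/k$, as follows. We require that
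  $U\times B_U\subseteq O_k$, and that for $k>1$ there be
  $U'\in\mathcal V_{k-1}$ with $U\times B_U\subseteq U'\times B_{U'}$. Taking
  each family maximal, we ensure that its union is dense. If $e$ lies in all
  these unions, then the corresponding balls are nested and have a common
  point $f$. Thus $(e,f)\in\mathcal G$, and we may replace $f$ by any non-zero
  multiple.
\end{proof}

\begin{remark}
  Intersecting the sets $\mathcal G$, we see that a single rank-one operator
  and all its non-zero multiples serve for any given countable family of
  operators on~$X$.
\end{remark}

\section{Operators with few almost invariant half-spaces}\label{few}

We now ask whether Corollary~\ref{errors} holds for every non-algebraic
vector~$e$. The answer is positive when the spectrum is totally disconnected
and negative in general. The positive part extends the result of \cite{TW}
quoted in the introduction, and uses Picard's theorem as in \cite{APTT,Tq}.

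\begin{proposition}\label{disconnected}
  If $\sigma(T)$ is totally disconnected and $e$ is not algebraic, then there
  are functionals $f$ of arbitrarily small norm such that $T+f\otimes e$ has an
  invariant half-space.
\end{proposition}

\begin{proof}
  If $\sigma(T)$ is infinite, it contains a sequence of disjoint non-empty
  clopen sets, which we take symmetric about $\R$ if $\K=\R$. Let $P_n$ be
  their Riesz projections. The closed span of the ranges of the $P_{2n}$ is an
  invariant half-space, so $f=0$ will do.

  If $\sigma(T)$ is finite, then $R(\lambda)e$ has an essential singularity,
  for otherwise $e$ would be algebraic. Applying Baire's theorem to its Laurent
  coefficients, we find $f\in X^*$ such that $\varphi_{e,f}$ has an essential
  singularity. By Picard's theorem and Lemma~\ref{eigen},
  $T+\alpha f\otimes e$ has an invariant half-space for all $\alpha\ne0$ with
  at most one exception.
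\end{proof}

For the counterexample we use a quasi-analytic weight. That such weights give
algebras with few ideals is classical; cf.\ Domar \cite{Domar}. Put
\[
  \theta(t)=\frac t{\log(t+8)},\qquad \omega_n=\exp\theta(\abs n),\qquad
  \omega_{n,k}=\frac{\omega_n}{(1+\abs n)^k}
\]
for $t\ge0$, $n\in\mathbb Z$ and $k=0,1,\dots$. The function $\theta$ is
increasing and concave, and $\theta'(t)\sim1/\log t$ as $t\to\infty$. In
particular, for each $k$ the weight $\omega_{n,k}$ is eventually increasing
in~$\abs n$.

Let $\A_k$ be the Hilbert space of functions
$u(w)=\sum_{n\in\mathbb Z}\hat u(n)w^n$ on the unit circle with
\[
  \norm u_k^2=\sum_n\abs{\hat u(n)}^2\omega_{n,k}^2<\infty.
\]
These spaces increase with $k$ and consist of smooth functions. With primes
denoting derivatives in the angular variable, a smooth $u$ belongs to $\A_k$ if
and only if $u'\in\A_{k+1}$. Put $\A=\A_0$, and let $\A^+$ consist of those
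$u\in\A$ with $\hat u(n)=0$ for $n<0$. We regard the elements of $\A^+$ as
analytic functions on the unit disk.

\begin{lemma}\label{division}
  Multiplication is continuous on $\A$. For every non-zero $u\in\A$ there is
  $g\in\A$ such that $gu$ is a non-zero polynomial in $w$. If $u\in\A^+$, then
  $g$ can be chosen in~$\A^+$.
\end{lemma}

\begin{proof}
  Below, $C$ denotes constants that may depend on $k$ and $u$. For
  $0\le j\le l$, concavity gives
  \[
    \theta(j+l)\le\theta(j)+\theta(l)-\bigl(2\theta(j)-\theta(2j)\bigr),
  \]
  and $2\theta(j)-\theta(2j)\sim(2\log2)\,j/\log^2j$ as $j\to\infty$. Hence,
  for all integers with $\abs j\le\abs l$,
  \[
    \omega_{j+l,k}\le C\omega_{\abs j+\abs l,k}
    \le C\,\frac{\omega_{j,k}\,\omega_{l,k}}{1+\abs j}.
  \]
  Since $\bigl(1/(1+\abs j)\bigr)\in\ell_2$ and $\ell_1*\ell_2\subseteq\ell_2$,
  multiplication is continuous on each $\A_k$. Trigonometric polynomials are
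  dense in $\A_k$, and $\norm{w^n}_k^{1/\abs n}\to1$ as $\abs n\to\infty$.
  Therefore the characters of $\A_k$ are the evaluations at points of the
  circle, and every function in $\A_k$ without zeros is invertible in~$\A_k$.

  Suppose that $u\in\A_k$ vanishes at a point $\zeta$ of the circle, and put
  $v=u/(w-\zeta)$. Then $v$ is smooth and
  $\hat u(n)=\hat v(n-1)-\zeta\hat v(n)$. So $\abs{\hat v(n)}$ is at most each
  of the sums $\sum_{j>n}\abs{\hat u(j)}$ and $\sum_{j\le n}\abs{\hat u(j)}$.
  It follows that
  \[
    \abs{\hat v(n)}\le C\sum_{\abs j\ge\abs n}
    \frac1{(1+\abs j)^2\,\omega_{j,k+2}}\le\frac C{\omega_{n,k+2}},
  \]
  whence $v\in\A_{k+3}$. Also, if $u$ has no Fourier coefficients of negative
  index, then neither does~$v$.

  Now let $0\ne u\in\A$ and $p\ge3$. If $\abs n\le p^2$, then
  $\theta(\abs n)\ge\abs n/(3\log p)$, so that
  $\abs n^p/\omega_n\le(3p\log p)^p$. If $\abs n>p^2$, then
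  $p\log\abs n\le\sqrt{\abs n}\log\abs n\le\theta(\abs n)+C$. By the
  Cauchy--Schwarz inequality,
  \[
    \norm{u^{(p-1)}}_\infty\le C\sup_n\frac{\abs n^p}{\omega_n}
    \le C(3p\log p)^p.
  \]
  Thus $\norm{u^{(p)}}_\infty^{1/p}=O(p\log p)$. By the Denjoy--Carleman
  theorem \cite[Chapter~19]{Rudin}, a non-zero function with this property has
  only zeros of finite order. Hence $u$ has finitely many zeros on the circle.
  Dividing them out, we get $u=Qv$, where $Q$ is a polynomial and $v$ is an
  invertible element of $\A_K$ for some~$K$.

  Suppose that $g\in\A_{k+1}$ and that $P=gu$ is a polynomial. Then
  \[
    (Pg)'=2P'g-g^2u'\in\A_{k+1},
  \]
  because $u'\in\A_1$. So $Pg\in\A_k$ and $(Pg)u=P^2$. Starting from $1/v$ and
  repeating this $K$ times, we obtain $g=Q^{2^K-1}/v\in\A$ with $gu=Q^{2^K}$.

  If $u\in\A^+$, then $v$ belongs to the disk algebra and has no zeros on the
  circle. Hence $Q_1/v$ belongs to the disk algebra for some non-zero
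  polynomial $Q_1$, and we replace $g$ by $Q_1g\in\A^+$.
\end{proof}

Put $s=w+1/w$ and $\tilde u(w)=u(1/w)$. Call $u$ even if $\tilde u=u$ and odd if
$\tilde u=-u$. The polynomials in $s$ are dense among the even functions in $\A$,
and $(w-1/w)\C[s]$ is dense in the space $\A^{\mathrm{odd}}$ of odd ones. The
operator $Du=u-\tilde u$ maps $\A^+$ onto $\A^{\mathrm{odd}}$, and its kernel
consists of the constants. In the next proof, the passage from $N$ to $M$ is
modeled on Hitt's description of nearly invariant subspaces \cite{Hitt}; see
\cite{CGP} for their relation to almost invariant subspaces.

\begin{lemma}\label{nearly}
  Let $N$ be an infinite-dimensional subspace of $\A^+$ such that $su\in N$
  whenever $u\in N$ and $u(0)=0$. Then $N$ has finite codimension in~$\A^+$.
\end{lemma}

\begin{proof}
  Multiplication by $s$ lowers the order of a zero at the origin by one, so $N$
  contains a function $u$ with $u(0)=1$. Put
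  \[
    M=\{\psi\in\A^+:u\psi\in N\}.
  \]
  This subspace contains the constants, and $s(\psi-\psi(0))\in M$ for every
  $\psi\in M$.

  We first show that $M$ contains a non-constant function. By
  Lemma~\ref{division}, $P=gu$ is a non-zero polynomial for some $g\in\A^+$.
  Write $P\tilde P=p(s)$, where $p$ is a polynomial. Since $\dim N=\infty$,
  there is $h\in N$ such that $p(s)h$ is not of the form $q(s)u$ with
  $\deg q\le\deg p$. Comparing the poles at the origin, we see that it is not of
  this form for any polynomial~$q$.

  The map $v\mapsto s(v-v(0)u)$ takes $N$ into itself. Applying it repeatedly to
  $h$ and taking a linear combination, we find a polynomial $q$ with
  $p(s)h-q(s)u\in N$. This function equals $u\psi$, where
  $\psi=g\tilde Ph-q(s)\in\A$. The function $\psi$ is analytic in the disk except
  for a possible pole at the origin, and there is no pole because $u\psi$ is
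  analytic and $u(0)=1$. So $\psi\in M$, and $\psi$ is not constant by the choice
  of~$h$.

  Since $M\supseteq\ker D$, it follows that $D(M)$ is a non-zero closed subspace
  of $\A^{\mathrm{odd}}$. We have $D\bigl(s(\psi-\psi(0))\bigr)=sD\psi$, so $D(M)$
  is invariant under multiplication by $s$, and hence by every even function in
  $\A$. Take $0\ne v\in D(M)$ and $g_1\in\A$ such that $P_1=g_1v$ is a non-zero
  polynomial. Put $a=(w-1/w)\tilde P_1g_1$. The function $av=(w-1/w)P_1\tilde P_1$
  is odd, and $v$ is odd with finitely many zeros. Therefore $a$ is even, and
  \[
    D(M)\supseteq(w-1/w)P_1\tilde P_1\,\C[s].
  \]
  The right-hand side has finite codimension in $(w-1/w)\C[s]$. Hence $D(M)$ has
  finite codimension in $\A^{\mathrm{odd}}$, and $M$ has finite codimension
  in~$\A^+$.

  Consequently, $N\cap u\A^+$ has finite codimension in $u\A^+$. Since
  $u\A^+\supseteq P\,\C[w]$, the space $N\cap\C[w]$ has finite codimension in
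  $\C[w]$. As $\C[w]$ is dense in $\A^+$ and $N$ is closed, the lemma follows.
\end{proof}

\begin{theorem}\label{example}
  Let $(e_n)_{n\ge0}$ be the unit vector basis of real or complex $\ell_2$, put
  $e_{-1}=0$, and define $T\in\mathcal L(\ell_2)$ by
  \[
    Te_n=\frac{\omega_n}{\omega_{n-1}}\,e_{n-1}
        +\frac{\omega_n}{\omega_{n+1}}\,e_{n+1}.
  \]
  Then $\sigma(T)=[-2,2]$, and every non-zero finitely supported vector is cyclic
  for $T$. If $E$ is a finite-dimensional space of finitely supported vectors, then
  no half-space $Y$ satisfies $TY\subseteq Y+E$.
\end{theorem}

\begin{proof}
  The operator is bounded, since $\omega_{n+1}/\omega_n\to1$. The real case follows
  from the complex one by complexification, so let $\K=\C$. Identify $\ell_2^*$ with
  $\A^+$ by means of $\langle x,u\rangle=\sum_nx_n\omega_n\hat u(n)$. Then
  \[
    \langle e_0,u\rangle=u(0)\quad\text{and}\quad T^*u=su-u(0)/w.
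  \]
  The map $u\mapsto D(wu)$ is an isomorphism of $\A^+$ onto $\A^{\mathrm{odd}}$ which
  carries $T^*$ to multiplication by $s$. Multiplication by $s-\lambda$ on
  $\A^{\mathrm{odd}}$ is always injective. It is invertible for $\lambda\notin[-2,2]$,
  since $1/(s-\lambda)$ is then an even element of $\A$. For $-2<\lambda<2$ its range
  does not contain $w-1/w$. Hence $\sigma(T)=[-2,2]$ and $T^*$ has no eigenvalues, so
  that $p(T)$ has dense range for every polynomial $p\ne0$. The finitely supported
  vectors are exactly the vectors $p(T)e_0$. It follows that all the non-zero ones are
  cyclic.

  Suppose that $Y$ is a half-space with $TY\subseteq Y+E$. The operator $W=T-3I$ is
  invertible, and for some $k$ we have
  \[
    E\subseteq E'=[e_0,We_0,\dots,W^{k-1}e_0].
  \]
  The half-space $Y+E'$ is almost invariant with error $[W^ke_0]$. Therefore
  $Z=W^{-k}(Y+E')$ is a half-space with $TZ\subseteq Z+[e_0]$. Its annihilator
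  $N\subseteq\A^+$ has infinite dimension and codimension. If $u\in N$ and $u(0)=0$,
  then $u$ vanishes on $Z+[e_0]$, so $su=T^*u\in N$. This contradicts
  Lemma~\ref{nearly}.
\end{proof}

\begin{corollary}
  For the operator $T$ of Theorem~\ref{example}, there is a dense set of pairs $(e,f)$
  such that $T+\alpha f\otimes e$ has no invariant half-space for any scalar $\alpha$.
  Thus ``dense $G_\delta$'' cannot be replaced by ``dense open'' in Theorem~\ref{main}
  or in Corollary~\ref{errors}.
\end{corollary}

\begin{proof}
  Take $e$ finitely supported and $f$ arbitrary.
\end{proof}

\begin{remark}
  We do not have a description, for a general operator, of all the vectors that span
  the error of an almost invariant half-space. In particular, we do not know whether a
  vector with a minimal orbit always does so when the spectral hypothesis of
  \cite[Theorem~3.2]{APTT} is dropped.
\end{remark}

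\end{document}
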